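\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\L{\mathbb{L}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\V{\mathcal{V}}
\def\1{\mathbf{1}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A conditional Lyapunov exponent for iterations of dependent random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study recursions defined by measurable random maps with a stationary and ergodic input. We prove that a unique stationary and non-anticipative solution exists when a conditional Lyapunov exponent is negative and a displacement has a logarithmic moment. The criterion contains Elton's condition and the contraction in conditional expectation of Debaly and Truquet. In the latter, the uniform constant can be replaced by a random coefficient $\kappa$ with $\E\log\kappa<0$, without strict exogeneity. Convergence of the backward iterations is obtained under integrability conditions which cannot be dropped. For autoregressions of dimension $k$ and order $q$, a negative Lyapunov exponent of the coefficient matrices is sufficient with strictly exogenous covariates but not, in general, with predetermined ones. We determine the exact threshold for every $(k,q)$.
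\end{abstract}

\section{Introduction}
Many nonlinear time series models with covariates can be written as
\begin{equation}\label{model}
X_t=f_t(X_{t-1}),\qquad f_t(x)=F(x,\zeta_t),\qquad t\in\Z,
\end{equation}
where $\zeta_t=(Z_{t-1},\varepsilon_t)$ is made of a covariate and a noise, and $X_t$ lies in a complete separable metric space $(E,d)$. The covariates are \emph{predetermined} if $\varepsilon_t$ is independent of $\F_{t-1}=\sigma((Z_j,\varepsilon_j):j\leq t-1)$. They are \emph{strictly exogenous} if moreover the processes $Z$ and $\varepsilon$ are independent. Only the first notion lets the covariates react to past values of the response. Stationary solutions are usually obtained as limits of the backward iterations, built from the maps $f_s^t=f_t\circ\cdots\circ f_s$.

For Lipschitz maps, \citet{Elton} proved this convergence under logarithmic moment conditions when the exponent $\chi=\inf_m m^{-1}\E\log\mathrm{Lip}(f_1^m)$ is negative. Count autoregressions, among others, are not given by Lipschitz maps. To include them, \citet{DT} extended an approach of \citet{WS} for independent maps and proved the following result, which is their Theorem 2.

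\begin{theo}[Debaly and Truquet]\label{old}
Let $(\zeta_t)_{t\in\Z}$ be adapted to $(\F_t)_{t\in\Z}$. Let $p\geq1$, $m\geq 1$, $L>0$ and $\kappa\in(0,1)$. Suppose that $\sup_t\E\, d^p(f_t(x_0),x_0)<\infty$ for some $x_0$ and that, for all $t,x,y$,
$$\E\left[d^p(f_{t+1}(x),f_{t+1}(y))\vert\F_t\right]\leq L^pd^p(x,y),\qquad \E\left[d^p(f_{t+1}^{t+m}(x),f_{t+1}^{t+m}(y))\vert\F_t\right]\leq\kappa^pd^p(x,y).$$
Then $f_{t-n}^t(x)$ converges, almost surely and geometrically in $\L^p$, to the only adapted solution of (\ref{model}) that is bounded in $\L^p$. This solution is stationary and ergodic if the input is.
\end{theo}

Three questions are left open by this result.

\paragraph{1.} Can $\kappa$ be replaced by $\kappa(Z_t)$ with $\E\log\kappa(Z_0)<0$? \citet[Theorem 3]{DT} obtain this for $m=1$ under strict exogeneity. Their Section 2.2 explains why the argument breaks down for predetermined covariates.

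\paragraph{2.} Is there a single criterion behind Theorem \ref{old} and Elton's theorem? Neither of the two implies the other.

\paragraph{3.} What is the right condition when there are several lags and the coefficients depend on the covariates?

\medskip
The later contributions that we know keep at least one structural restriction. \citet{DNT} and \citet{T21} allow random coefficients, with strictly exogenous covariates. \citet{T23} extends conditional contraction to infinite memory, with deterministic coefficients. \citet{GLR} consider Lipschitz or monotone maps. \citet{FMP} weaken Elton's displacement condition by using a random reference point, still for Lipschitz maps. For i.i.d. maps, contraction of each pair of points in logarithmic mean was introduced by \citet{BE}, with finitely many Lipschitz maps. See \citet{Stenflo} for a survey and \citet{Klo} for contraction in $\L^p$ mean.

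We answer the three questions. The main result, Theorem \ref{main}, uses an exponent $\chi_c$ in which the supremum defining the Lipschitz constant is taken \emph{after} a conditional expectation. For existence and uniqueness we need no exogeneity, no pathwise continuity, no local compactness and only first logarithmic moments. At this level of generality the backward iterations need not converge, so the solution is constructed in another way, inspired by the lower bound technique of \citet{LS}. The first question then has a positive answer (Corollary \ref{random}). For the third one, the natural guess is that a negative Lyapunov exponent of the coefficient matrices suffices. We prove this under strict exogeneity, disprove it for predetermined covariates, and compute the margin that is needed (Theorem \ref{higher}).

Section \ref{general} contains the general results and the counterexamples. Two models are discussed in Section \ref{examples}, and Section \ref{conc} concludes. All the proofs are in Section \ref{proofs}.

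\section{General results}\label{general}
Let $\theta$ be an invertible, bimeasurable, measure preserving and ergodic map of a complete probability space $(\Omega,\mathcal A,\P)$. Let $\F_t=\theta^{-t}\F_0$ be a filtration containing the null sets. We assume that $\zeta_t=\zeta_0\circ\theta^t$, where $\zeta_0$ is $\F_0$-measurable with values in a Polish space $E'$. Every stationary and ergodic process has such a realization. The map $F:E\times E'\to E$ is only measurable, and $f_{t+1}^t$ is the identity.

We denote by $\V_t$ the set of $\F_t$-measurable random variables with values in $E$. A solution of (\ref{model}) is \emph{non-anticipative} if $X_t\in\V_t$ for all $t$. It is \emph{stationary} if $X_t=X_0\circ\theta^t$, and then $((X_t,\zeta_t))_{t\in\Z}$ is stationary and ergodic. Conditional expectations that depend on points of $E$ are computed with regular conditional distributions.

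\subsection{Conditional contraction in logarithmic mean}
For $x\neq y$, set
$$R_{t,n}(x,y)=\frac{d\left(f_{t+1}^{t+n}(x),f_{t+1}^{t+n}(y)\right)}{d(x,y)},$$
with $R_{t,n}(x,x)=0$ and $R_n=R_{0,n}$. For $m\geq1$ and $\delta\in(0,1)$, define
$$\ell_{m,\delta}=\sup_{x,y\in E}\E\left[\log\left(\delta\vee R_m(x,y)\right)\vert\F_0\right],\qquad \chi_c=\inf_{m,\delta}\frac1m\E\,\ell_{m,\delta}.$$
The variable $\ell_{m,\delta}$ is measurable by Lemma \ref{select} below. We call $\chi_c$ the \emph{conditional Lyapunov exponent}, and we consider the following assumptions.

\paragraph{L1} We have $\chi_c<0$. We then fix $m$ and $\delta$ such that $\E\,\ell_{m,\delta}<0$.

\paragraph{L2} There is $\varphi\in\V_0$, for instance a constant, such that $\E\log^+d\left(f_1^m(\varphi),\varphi\circ\theta^m\right)<\infty$.

\paragraph{L3} The family $\{\log^+R_1(U,V):U,V\in\V_0\}$ is uniformly integrable.

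\paragraph{L4} There is an $\F_1$-measurable variable $K\geq1$ with $\E\log K<\infty$ such that
$$\int_0^\infty uH(u)\,du<\infty,\qquad\mbox{where } H(u)=\sup_{U,V\in\V_0}\P\left(R_1(U,V)>Ke^u\right).$$

Under {\bf L4}, the variables $\log^+(R_1(U,V)/K)$ are bounded in $\L^2$. Hence {\bf L4} implies {\bf L3}.

\begin{theo}\label{main}
\begin{enumerate}
\item Under {\bf L1}, equation (\ref{model}) has at most one stationary and non-anticipative solution $(X_t)_{t\in\Z}$. It has one if and only if {\bf L2} holds.
\item Under {\bf L3}, and for $u<0$, the property
\begin{equation}\label{forget}
\lim_{n\to\infty}\sup_{U,V\in\V_0}\P\left(R_n(U,V)>e^{un}\right)=0
\end{equation}
holds if $u>\chi_c$ and fails if $u<\chi_c$.
\item Under {\bf L1-L3}, $e^{-un}d\left(f_{-n+1}^0(x),X_0\right)\to0$ in probability for all $x\in E$ and $u>\chi_c$. Every non-anticipative solution which is bounded in probability coincides with $(X_t)_{t\in\Z}$.
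\item Under {\bf L1}, {\bf L2} and {\bf L4},
$$\limsup_{n\to\infty}\frac1n\log d\left(f_{-n+1}^0(\varphi\circ\theta^{-n}),X_0\right)\leq\chi_c\quad\mbox{a.s.}$$
If $\varphi$ is a constant, it can be replaced here by any $x\in E$.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item By point 2, under {\bf L3}, Assumption {\bf L1} is necessary and sufficient for a uniform exponential loss of memory, and $\chi_c$ is the exact rate.
\item The proof shows that $X_0$ is a measurable function of $((\zeta_t,\varphi\circ\theta^t))_{t\leq0}$. For a constant $\varphi$, the solution is thus a causal function of the input.
\item Under {\bf L3}, the condition $\E\log^+d(f_1(\varphi),\varphi\circ\theta)<\infty$ implies {\bf L2} for every $m$. See Section \ref{prelim}.
\item If $\E\log^+\mathrm{Lip}(f_1)<\infty$, then $\chi_c\leq\chi$, and {\bf L4} holds with $K=1\vee\mathrm{Lip}(f_1)$ and $H=0$. With the constant filtration $\F_t=\mathcal A$, we have $\chi_c=\chi$ and every process is non-anticipative. For ergodic inputs, we then recover the existence, uniqueness and almost sure convergence proved by \citet{Elton} and by \citet{FMP}, from whom we borrow the random reference point $\varphi$.
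\end{enumerate}

\subsection{Comments on the assumptions}
The truncation by $\delta$ cannot be omitted in {\bf L1}. Take $E=\N$ with the discrete metric and $f_t(x)=(x+1)\vee\zeta_t$, where the $\zeta_t$'s are i.i.d. unbounded integers. Then $\E\log R_1(x,y)=-\infty$ for all $x,y$. But every solution is strictly increasing, so none is stationary.

Uniqueness can fail among anticipative solutions. Take $E=\{0,1,2\}^{\N}$ with $d(x,y)=2^{-\min\{i\geq0:x_i\neq y_i\}}$, and let the $\zeta_t$'s be i.i.d. and uniform on $\{0,1,2\}$. Set $f_t(x)=(x_1,x_2,\ldots)$ if $x_0=\zeta_t$, and $f_t(x)=(0,0,\ldots)$ otherwise. Then $\E R_1(x,y)\leq2/3$, and both $(0,0,\ldots)$ and $(\zeta_{t+1},\zeta_{t+2},\ldots)$ are stationary solutions.

The next result shows that {\bf L3} cannot be removed from point 3, and that the integral in {\bf L4} is the exact tail condition for point 4.

\begin{prop}\label{sharp}
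There exist i.i.d. random maps on a closed subset of $\R$, satisfying {\bf L1-L2} with $m=1$ and $\varphi=1$, with either of the following properties.
\begin{enumerate}
\item The sequence $f_{-n+1}^0(1)$ does not converge to $X_0$ in probability.
\item Assumption {\bf L3} holds, $H\leq h$ for $K=1$, and $f_{-n+1}^0(1)$ diverges almost surely. Here $h:\R_+\to[0,1]$ is any prescribed non-increasing function with $\int h(u)du<\infty$ and $\int uh(u)du=\infty$.
\end{enumerate}
\end{prop}

\subsection{Random contraction coefficients}
We now return to the hypotheses of Theorem \ref{old}.

\begin{cor}\label{random}
Let $p>0$ and $m\geq1$. Let $L$ and $\kappa$ be nonnegative $\F_0$-measurable variables such that $\log^+L$ and $\log^+\kappa$ are integrable and, for all $x,y\in E$,
$$\E\left[R_1^p(x,y)\vert\F_0\right]\leq L^p,\qquad\E\left[R_m^p(x,y)\vert\F_0\right]\leq\kappa^p.$$
If $\E\log\kappa<0$ and $\E\log^+d(f_1(x_0),x_0)<\infty$ for some $x_0\in E$, then {\bf L1-L4} hold with $\varphi=x_0$, and $\chi_c\leq m^{-1}\E\log\kappa$.
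\end{cor}

In particular, strict exogeneity is not needed for the existence of the stationary solution and the almost sure convergence in \citet[Theorem 3]{DT}, and uniqueness holds without a moment condition on the solution.

Moments of the solution require more than a logarithmic condition. In the next statement, stationarity is not assumed and $(\zeta_t)_{t\in\Z}$ is any adapted process. The convergence part of Theorem \ref{old} is the case $r=\infty$, $\kappa_t=\kappa$.

\begin{prop}\label{moments}
Let $p\geq1$, $r\in(0,\infty]$ and $1/s=1/p+1/r$. Suppose that $\sup_t\Vert d(f_t(x_0),x_0)\Vert_p<\infty$. Suppose also that there are constants $L,C$, $\varrho\in(0,1)$ and a positive adapted process $(\kappa_t)_{t\in\Z}$ such that, for all $t,j,x,y$,
$$\E\left[R_{t,1}^p(x,y)\vert\F_t\right]\leq L^p,\qquad\E\left[R_{t,m}^p(x,y)\vert\F_t\right]\leq\kappa_t^p,\qquad\Vert\kappa_{t-m}\kappa_{t-2m}\cdots\kappa_{t-jm}\Vert_r\leq C\varrho^j.$$
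Then, for all $x$, $f_{t-n+1}^t(x)$ converges a.s. to a solution $X_t$ not depending on $x$, and
$$\sup_t\Vert d(X_t,x_0)\Vert_s<\infty,\qquad\sup_t\left\Vert d\left(f_{t-n+1}^t(x),X_t\right)\right\Vert_s=O\left(\varrho^{n/m}\right).$$
For $r<\infty$, the exponent $s$ cannot be increased, even with i.i.d. predetermined covariates.
\end{prop}

\subsection{Higher-order autoregressions}
Let $E$ be a closed subset of $\R^k$ and consider
\begin{equation}\label{recur}
X_t=F(X_{t-1},\ldots,X_{t-q},\zeta_t),\qquad t\in\Z.
\end{equation}
This is (\ref{model}) for the maps $f_t(y)=(F(y,\zeta_t),y_1,\ldots,y_{q-1})$ on $E^q$, endowed with the supremum norm $\vert\cdot\vert$. For $p>0$, let $\vert x\vert_{vec}^p$ be the vector with coordinates $\vert x_j\vert^p$, and let $\preceq$ be the coordinatewise order.

\begin{description}
\item[H1] For some $y\in E^q$, $\E\log^+\vert F(y,\zeta_1)\vert<\infty$.
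\item[H2] There are $\F_t$-measurable $k\times k$ matrices $A_{i,t}=A_{i,0}\circ\theta^t$ with nonnegative entries, such that $\E\log^+\Vert A_{i,0}\Vert<\infty$ and, for all $y,y'\in E^q$,
$$\E\left[\vert F(y,\zeta_t)-F(y',\zeta_t)\vert_{vec}^p\,\big\vert\,\F_{t-1}\right]\preceq\sum_{i=1}^qA_{i,t-1}\vert y_i-y_i'\vert_{vec}^p.$$
\end{description}
Here $\Vert\cdot\Vert$ is the operator norm associated with $\vert\cdot\vert$. Let $B_t$ be the companion matrix with first block row $(A_{1,t},\ldots,A_{q,t})$. Set $P_n=B_{n-1}\cdots B_0$ and $\gamma=\lim_n n^{-1}\E\log\Vert P_n\Vert$.

Two quantities bound the effect of feedback. For the first one, let $\G_t$ be generated by $\F_t$ and by all the matrices $A_{i,s}$, $s\in\Z$. Let $I\in[0,\infty]$ be the expected Kullback--Leibler divergence of the law of $\zeta_1$ given $\G_0$ from its law given $\F_0$. This conditional mutual information is zero if the matrices are deterministic, or if they are functions of strictly exogenous covariates.

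The second one depends only on $k$ and $q$. Set $\psi(x)=x/e$ for $0\leq x\leq e$ and $\psi(x)=\log x$ for $x\geq e$. Given $c\in\R$, define
\begin{equation}\label{vj}
v_1=\log k-c,\qquad v_{j+1}=v_j+\psi\left(ke^{-v_j}\right)-c.
\end{equation}
We let $c_{k,q}$ be the unique $c$ for which $v_q=0$. Section \ref{const} shows that it is well defined and that
\begin{equation}\label{cbounds}
\psi(k)-\frac{\psi(k)-\log k}{q}\leq c_{k,q}\leq\psi(k).
\end{equation}
Thus $c_{k,q}=\log k$ if $q=1$ or $k\geq3$. For univariate models, $c_{1,2}\approx0.232$ solves $2c=e^{c-1}$, and $c_{1,q}\to1/e$ as $q\to\infty$.

\begin{theo}\label{higher}
\begin{enumerate}
\item Under {\bf H1-H2}, Assumption {\bf L4} holds and
$$p\,\chi_c\leq\gamma+\min(c_{k,q},I).$$
If the right-hand side is negative, (\ref{recur}) has a unique stationary and non-anticipative solution. The backward iterations converge to it almost surely, at an exponential rate.
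\item For all $k,q,p$ and every real number $\gamma_0\geq-c_{k,q}$, there is a model satisfying {\bf H1-H2} with $\gamma=\gamma_0$ which has no stationary solution. It is affine in the lags, and its covariates are predetermined and take finitely many values.
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item When $I=0$, the condition is $\gamma<0$. For deterministic matrices, this is the spectral radius condition of \citet[Theorem 4]{DT}. With feedback, $\gamma<0$ is sufficient for all models only when $k=q=1$.
\item The counterexample is a betting scheme: the noise puts all its mass on one coordinate, and the covariate then selects that coordinate. The bound involving $I$ is an analogue of the bound on the value of side information in gambling, see \citet{Kelly} and \citet{BC}.
\end{enumerate}

\section{Examples}\label{examples}
In both examples, the covariates are predetermined and $((Z_t,\varepsilon_t))_{t\in\Z}$ is stationary and ergodic. Every coefficient $g$ is assumed to satisfy $\E\log^+\vert g(Z_0)\vert<\infty$.

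\subsection{AR-ARCH models with functional coefficients}
Let $\E\varepsilon_1=0$, $\E\varepsilon_1^2=1$, $b_0,b_1\geq0$, and
$$X_t=a_0(Z_{t-1})+a_1(Z_{t-1})X_{t-1}+\varepsilon_t\sqrt{b_0(Z_{t-1})+b_1(Z_{t-1})X_{t-1}^2}.$$
For $x\neq y$, we have $R_1(x,y)=\vert a_1(Z_0)+v\sqrt{b_1(Z_0)}\,\varepsilon_1\vert$, where $v\in[-1,1]$ depends on $(x,y,Z_0)$ only. Assumptions {\bf L2} and {\bf L4} hold, and {\bf L1} holds if, for some $\delta$,
$$\E\sup_{\vert v\vert\leq1}\int\log\left(\delta\vee\left\vert a_1(Z_0)+v\sqrt{b_1(Z_0)}\,u\right\vert\right)\P_{\varepsilon_1}(du)<0.$$
Section 2.4 of \citet{DT} compares three sufficient conditions for this model, and each of them implies this one. In particular, $\E\log(a_1(Z_0)^2+b_1(Z_0))<0$ is sufficient without strict exogeneity.

\subsection{Poisson autoregressions}
Let the $\varepsilon_t=N^{(t)}$ be Poisson processes with intensity $1$. For nonnegative coefficients, consider
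$$Y_t=N^{(t)}_{\lambda_t},\qquad\lambda_t=\beta(Z_{t-1})+\sum_{i=1}^q\alpha_i(Z_{t-1})Y_{t-i}.$$
Since $\E\vert N^{(t)}_\lambda-N^{(t)}_{\lambda'}\vert=\vert\lambda-\lambda'\vert$, Assumptions {\bf H1-H2} hold with $k=p=1$ and $A_{i,t}=\alpha_i(Z_t)$. For $q=1$, there is a unique stationary and non-anticipative solution if $\E\log\alpha_1(Z_0)<0$. For any order, the same is true if $\gamma<-1/e$, or if $\gamma<0$ and the covariates are strictly exogenous.

\section{Conclusion}\label{conc}
Neither a uniform contraction constant nor strict exogeneity is needed to construct stationary solutions of (\ref{model}). Pathwise and conditional contraction are two ways of checking that $\chi_c<0$. Feedback still has a cost: it reduces the order of the available moments, and it shifts the stability threshold of higher-order models by $c_{k,q}$. This threshold is exact for the class of models satisfying {\bf H1-H2}, and a particular model may be stable beyond it. We have not studied the functional dependence coefficients of the solution.

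\section{Proofs of the results}\label{proofs}
\subsection{Preliminaries}\label{prelim}
\begin{lem}\label{select}
Let $\phi:\Omega\times E^2\to(-\infty,\infty]$ be $\F_0\otimes\mathcal B(E^2)$-measurable and bounded below. Then $\phi^*=\sup_{x,y}\phi(\cdot,x,y)$ is $\F_0$-measurable and $\E\phi^*=\sup_{U,V\in\V_0}\E\phi(\cdot,U,V)$.
\end{lem}
\begin{proof}
Since $\F_0$ is complete, the projection on $\Omega$ of a set of $\F_0\otimes\mathcal B(E^2)$ belongs to $\F_0$, and the set has a measurable selection over this projection \citep[Chapter III]{CV}. Apply the first fact to the sets $\{\phi>u\}$ and the second one to the sets $\{\phi>\phi^*\wedge n-1/n\}$.
\end{proof}

\begin{lem}\label{cob}
Let $S$ preserve a probability measure and let $W$ be a real random variable. If $w=W\circ S-W$ has an integrable positive or negative part, then $w$ is integrable with mean zero.
\end{lem}
\begin{proof}
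Let $w_M$ be defined as $w$, with $W$ truncated to $[-M,M]$. Then $\E w_M^+=\E w_M^-$, and $w_M^{\pm}$ increases to $w^{\pm}$ as $M\to\infty$.
\end{proof}

For given $(m,\delta)$, we write $a=\log(1/\delta)$, $\ell=\ell_{m,\delta}$ and $\ell_t=\ell\circ\theta^t$. By disintegration and stationarity,
\begin{equation}\label{cond}
\E\left[\log\left(\delta\vee R_{t,m}(U,V)\right)\vert\F_t\right]\leq\ell_t,\qquad U,V\in\V_t.
\end{equation}
We also use the inequality
\begin{equation}\label{logplus}
\log^+(x+y)\leq\log^+x+\log(1+y),\qquad x,y\geq0.
\end{equation}
With $\varphi_t=\varphi\circ\theta^t$, we have
$$d\left(f_1^{t+1}(\varphi),\varphi_{t+1}\right)\leq R_{t,1}\left(f_1^t(\varphi),\varphi_t\right)d\left(f_1^t(\varphi),\varphi_t\right)+d\left(f_{t+1}(\varphi_t),\varphi_{t+1}\right).$$
The third note after Theorem \ref{main} follows from this bound and (\ref{logplus}), by induction on $t$.

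\subsection{Proof of point 1 of Theorem \ref{main}}
A stationary and non-anticipative solution satisfies {\bf L2} with $\varphi=X_0$. For the converse, we construct an invariant random measure (Steps 1 to 4) and show that it is a Dirac mass (Step 5). The last step uses only {\bf L1} and also gives uniqueness.

Set $c=-\E\ell>0$, $\tau=\theta^m$, $g_j=f_{(j-1)m+1}^{jm}$ and $g_i^j=g_j\circ\cdots\circ g_i$. The map $\tau$ need not be ergodic. Let $\bar\ell$ be the conditional expectation of $\ell$ given the $\tau$-invariant sets. It is $\F_0$-measurable, because it is the a.s. limit of the averages of the variables $\ell\circ\tau^{-j}$, $j\geq 0$. The set $\Omega_0=\{\bar\ell\leq-c\}$ is $\tau$-invariant and has a probability $\pi_0>0$. Moreover,
$$e_N:=\Big\Vert N^{-1}\sum_{j<N}\ell\circ\tau^j-\bar\ell\Big\Vert_1\longrightarrow0.$$
All sums over $j<N$ start at $j=0$.

\paragraph{Step 1: an occupation bound.}
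Let $U_j,V_j\in\V_{jm}$ and $D_j=d(U_j,V_j)$. Suppose that, for some random variable $B\geq0$,
$$D_{j+1}\leq d\left(g_{j+1}(U_j),g_{j+1}(V_j)\right)+B\circ\tau^j,\qquad j\geq0.$$
Let $G\in\F_0$ be a subset of $\Omega_0$ on which $D_0\leq T$, for a constant $T$. We claim that, for every $b>0$,
\begin{equation}\label{occ}
\frac aN\sum_{j<N}\P\left(G\cap\{D_j\leq b/\delta\}\right)\geq c\,\P(G)-e_N-\E\log(1+B/b)-\frac{\log^+(T/b)}{N}.
\end{equation}
Put $W_j=\log^+(D_j/b)$ and $\rho_j=\log(\delta\vee R_{jm,m}(U_j,V_j))$. By (\ref{logplus}),
$$W_{j+1}\leq(W_j+\rho_j)^++\log\left(1+B\circ\tau^j/b\right).$$
Since $\rho_j\geq-a$, we have $(W_j+\rho_j)^+\leq W_j+\rho_j+a\1_{\{W_j\leq a\}}$, and $W_j\leq a$ means $D_j\leq b/\delta$. Sum over $j<N$, use $W_N\geq0$ and integrate over $G$. By (\ref{cond}), $N^{-1}\sum_{j<N}\E[\1_G\rho_j]\leq-c\,\P(G)+e_N$. This gives (\ref{occ}).

\paragraph{Step 2: concentration near finite sets.}
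Let $Y_j=g_{-j+1}^0(\varphi\circ\tau^{-j})\in\V_0$. We have
\begin{equation}\label{shift}
g_1^j(Y_i)=Y_{i+j}\circ\tau^j,\qquad i,j\geq0.
\end{equation}
First apply (\ref{occ}) with $U_j=g_1^j(\varphi)$, $V_j=\varphi\circ\tau^j$, $B=d(g_1(\varphi),\varphi\circ\tau)$ and $G=\Omega_0$. By {\bf L2}, we can choose $b$ such that $\E\log(1+B/b)\leq c\pi_0/2$. With $T_0=b/\delta$ and $G_i=\Omega_0\cap\{d(Y_i,\varphi)\leq T_0\}$, we obtain
$$\liminf_{N\to\infty}\frac1N\sum_{i<N}\P(G_i)\geq\frac{c\pi_0}{2a}.$$
Now fix $\epsilon>0$ and $i\geq 0$. Apply (\ref{occ}) with $U_j=g_1^j(Y_i)$, $V_j=g_1^j(\varphi)$, $B=0$, $G=G_i$ and $b=\epsilon\delta$. By (\ref{shift}), for every $J$,
$$\frac aJ\sum_{j<J}\P\left(d(Y_{i+j},Y_j)\leq\epsilon\right)\geq c\,\P(G_i)-e_J-\frac1J\log^+\frac{T_0}{\epsilon\delta}.$$
Set $\beta=c^2\pi_0/(4a^2)$, which does not depend on $\epsilon$. Choose $J$ such that the two subtracted terms add up to at most $a\beta/2$. Averaging over $i$ gives
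$$\liminf_{N\to\infty}\frac1J\sum_{j<J}\frac1N\sum_{i<N}\P\left(d(Y_{i+j},Y_j)\leq\epsilon\right)\geq\frac{3\beta}2.$$
Let $(z_l)_{l\geq1}$ be dense in $E$. Choose $l_0$ such that $\P(\min_{l\leq l_0}d(Y_j,z_l)>\epsilon)\leq\beta/2$ for all $j<J$. Let $\mu_N$ be the empirical measure of $Y_0,\ldots,Y_{N-1}$. We conclude that
\begin{equation}\label{lower}
\liminf_{N\to\infty}\E\,\mu_N\Big(\Big\{x:\min_{l\leq l_0}d(x,z_l)\leq2\epsilon\Big\}\Big)\geq\beta.
\end{equation}

\paragraph{Step 3: a limit with positive mass on $E$.}
We identify $E$ with its image under the topological embedding $x\mapsto(1\wedge d(x,z_l))_{l\geq1}$ into $[0,1]^{\N}$. Its closure $\bar E$ is compact, and
$$E=\{y\in\bar E:\inf_ly_l=0\}.$$
Indeed, if a sequence of $E$ converges to a point $y$ with $\inf_ly_l=0$, it is a Cauchy sequence for $d$, and $d$ is complete.

Let $(h_l)$ be dense in the unit ball of $C(\bar E)$. The vectors $(2^{-l}\mu_N(h_l))_l$ are bounded in the Hilbert space of square integrable random sequences. We use weak compactness and Mazur's lemma, and then extract a subsequence. This gives deterministic finite convex combinations $\tilde\mu_N$ of $\mu_N,\mu_{N+1},\ldots$ such that $\tilde\mu_N(h_l)$ converges a.s. for every $l$. Hence, almost surely, $\tilde\mu_N$ converges weakly to a probability measure $\mu$ on $\bar E$, and $\mu$ is $\F_0$-measurable.

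The set $\{y\in\bar E:\min_{l\leq l_0}y_l\leq2\epsilon\}$ is closed. By (\ref{lower}), the portmanteau theorem and Fatou's lemma, $\E\mu(\{\inf_ly_l\leq2\epsilon\})\geq\beta$. Letting $\epsilon\to0$, we get $\E\mu(E)\geq\beta$. Let $\nu$ be the restriction of $\mu$ to $E$.

\paragraph{Step 4: invariance.}
We write $g\nu$ for the image of $\nu$ under a map $g$. Let $h\in C(\bar E)$ be nonnegative and set
$$\Gamma_N=\left((g_1\nu)(h)-(g_1\tilde\mu_N)(h)\right)^+.$$
Let $Q_\omega$ be the conditional law of $(\zeta_1,\ldots,\zeta_m)$ given $\F_0$. Fix $\omega$ such that $\ell(\omega)<\infty$ and $\tilde\mu_N^\omega\to\mu^\omega$. For all $x,y$, we have $\int\log^+R_m(x,y)\,dQ_\omega\leq\ell(\omega)+a$. By Markov's inequality, $x_N\to x$ in $E$ then implies $g_1(x_N)\to g_1(x)$ in $Q_\omega$-probability.

By Skorokhod's representation theorem, there are variables $y_N$ and $y$ on an auxiliary space, with laws $\tilde\mu_N^\omega$ and $\mu^\omega$, such that $y_N\to y$ a.s. Denote by $\tilde\E$ the corresponding expectation. Since $h\geq0$,
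$$\E[\Gamma_N\vert\F_0](\omega)\leq\tilde\E\Big[\1_{\{y\in E\}}\int\vert h(g_1(y))-h(g_1(y_N))\vert\,dQ_\omega\Big]\longrightarrow0.$$
Hence $\Gamma_N\to0$ in $\L^1$. By (\ref{shift}), $(g_1\tilde\mu_N)(h)$ and $\tilde\mu_N(h)\circ\tau$ differ by at most $2\Vert h\Vert_\infty/N$. Therefore $(g_1\nu)(h)\leq\mu(h)\circ\tau$ a.s.

Using a countable dense set of nonnegative functions $h$, we get $g_1\nu\leq\mu\circ\tau$ a.s. The measure $g_1\nu$ is carried by $E$, so $g_1\nu\leq\nu\circ\tau$. Both sides have the same expected mass, so they are a.s. equal. It follows that
$$\nu'=\sum_{i=0}^{m-1}f_{-i+1}^0\left(\nu\circ\theta^{-i}\right)$$
is $\F_0$-measurable and satisfies $f_1\nu'=\nu'\circ\theta$. Its mass is $\theta$-invariant, hence equal to a positive constant, and we normalize it to $1$.

\paragraph{Step 5: invariant measures are Dirac masses.}
Let $\nu$ now be any $\F_0$-measurable random probability measure on $E$ with $f_1\nu=\nu\circ\theta$. The map $\Theta(\omega,x,y)=(\theta\omega,f_1^\omega(x),f_1^\omega(y))$ preserves the probability $\bar\P=\P(d\omega)\nu^\omega(dx)\nu^\omega(dy)$. The set $S=\{x\neq y\}$ contains $\Theta^{-1}S$, so these two sets coincide up to a null set. The variable $b=(\nu\otimes\nu)(\{x\neq y\})$ satisfies $b\circ\theta\leq b$, so it is a.s. constant.

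Suppose that $b>0$. Then $\Theta$ preserves $\bar\P(\cdot\vert S)$. Under this measure, $W=\log d(x,y)$ is finite and
$$W\circ\Theta^m-W\leq\log\left(\delta\vee R_m(x,y)\right).$$
Since $\nu$ is $\F_0$-measurable, the mean of the right-hand side is at most $b^{-1}\E[b\ell]=-c<0$. This contradicts Lemma \ref{cob}. Hence $b=0$, and $\nu$ is a.s. a Dirac mass.

Applied to $\nu'$, this gives $X_0\in\V_0$ such that $f_1(X_0)=X_0\circ\theta$. Applied to the mean of the Dirac masses at two stationary and non-anticipative solutions, it shows that they coincide. $\square$

\subsection{Proof of points 2 and 3 of Theorem \ref{main}}
Let $(m,\delta)$ be arbitrary and $U,V\in\V_0$. Put $U_t=f_1^t(U)$, $V_t=f_1^t(V)$ and
$$\lambda_t=\log^+R_{t,1}(U_t,V_t),\qquad\rho_t=\log\left(\delta\vee R_{t,m}(U_t,V_t)\right).$$
The ratios are multiplicative along the two paths. In particular, $-a\leq\rho_t\leq\lambda_t+\cdots+\lambda_{t+m-1}$. By {\bf L3} and stationarity, the variables $\lambda_t$ and $\rho_t$ are uniformly integrable, uniformly in $(t,U,V)$. By Lemma \ref{select}, $\ell$ is integrable.

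For $n\geq2m$, cut $[0,n]$ at the times congruent to $i$ modulo $m$, and average over $0\leq i<m$. This gives
\begin{equation}\label{cut}
\log R_n(U,V)\leq\frac1m\sum_{t=0}^{n-m}\rho_t+\sum_{t=0}^{m-1}\lambda_t+\sum_{t=n-m}^{n-1}\lambda_t.
\end{equation}
For $M>0$, let $\eta_t=\rho_t\wedge M-\E[\rho_t\wedge M\vert\F_t]$. By (\ref{cond}), $\rho_t\leq\ell_t+\eta_t+(\rho_t-M)^+$. The $\eta_t$'s are bounded by $M+a$, and they are orthogonal at lags at least $m$. We apply the $\L^1$ ergodic theorem to $(\ell_t)$, and let $n\to\infty$ and then $M\to\infty$. We obtain
$$\lim_{n\to\infty}\sup_{U,V\in\V_0}\E\Big(\frac1n\log R_n(U,V)-\frac1m\E\ell\Big)^+=0.$$
Thus (\ref{forget}) holds for $u>\chi_c$.

Conversely, suppose that (\ref{forget}) holds for some $u<0$. We have
$$\frac1n\log\left(e^{un}\vee R_n(U,V)\right)\leq u+\1_{\{R_n(U,V)>e^{un}\}}\Big(\vert u\vert+\frac1n\sum_{t<n}\lambda_t\Big).$$
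By uniform integrability, the mean of the last term tends to $0$, uniformly in $(U,V)$. Lemma \ref{select} then gives $\chi_c\leq u$. This proves point 2.

For point 3, let $Y_{-n}\in\V_{-n}$ be bounded in probability. Then
$$d\left(f_{-n+1}^0(Y_{-n}),X_0\right)=R_{-n,n}(Y_{-n},X_{-n})\,d(Y_{-n},X_{-n}).$$
The last factor is bounded in probability, and the first one is controlled by (\ref{forget}) and stationarity. Taking $Y_{-n}=x$ gives the convergence. If $(Y_t)$ is a solution, we get $Y_0=X_0$ a.s., and the same argument applies at every time. $\square$

\subsection{Proof of point 4 of Theorem \ref{main}}
Different starting times involve different pairs of paths, so we need complete convergence in the sense of \citet{HR}. We use truncation and an exponential supermartingale, as in \citet{Freedman}.

\paragraph{The initial distance.}
Take $m$ as in {\bf L2} and $\tau=\theta^m$. For $W=\log^+d(X_0,\varphi)$, inequality (\ref{logplus}) gives
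$$W\circ\tau-W\leq\log^+R_m(X_0,\varphi)+\log\left(1+d(f_1^m(\varphi),\varphi\circ\tau)\right).$$
The right-hand side is integrable. By Lemma \ref{cob} and the ergodic theorem, $j^{-1}W\circ\tau^{-j}$ converges a.s. Its limit is $0$, since this holds in probability. Composing with $\theta^{-i}$ for $i<m$, we get $n^{-1}W\circ\theta^{-n}\to0$ a.s. It is therefore enough to prove that, for any pairs $U^n,V^n\in\V_{-n}$ and any $(m,\delta)$,
\begin{equation}\label{goal}
\limsup_{n\to\infty}\frac1n\log R_{-n,n}(U^n,V^n)\leq\frac1m\E\ell\quad\mbox{a.s.}
\end{equation}

\paragraph{Removing the factor $K$.}
Fix $b,\epsilon>0$ and set
$$k_b=\sum_{i=0}^{m-1}\left(\log K\circ\theta^i-b\right)^+,\qquad\rho'(x,y)=\log\left(\delta\vee e^{-k_b}R_m(x,y)\right).$$
For $U,V\in\V_0$, the variable $\rho'(U,V)$ lies between $-a$ and $mb+\sum_{i<m}\log^+(R_{i,1}(U_i,V_i)/K\circ\theta^i)$. So $H'(u)=\sup_{U,V}\P(\rho'(U,V)>u)$ satisfies $H'(u)\leq mH(u/m-b)$ for $u>mb$. By {\bf L4}, $\sum_nnH'(\epsilon n)<\infty$. By {\bf L4} and Lemma \ref{select}, the variable
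$$\Gamma=\sup_{x,y}\E\left[\rho'(x,y)^2\vert\F_0\right]$$
is integrable.

For $-n\leq t\leq-m$, let $\rho_{n,t}$ and $\rho'_{n,t}$ be the shifted versions of $\log(\delta\vee R_m)$ and $\rho'$, evaluated at the positions at time $t$ of the two paths started from $U^n$ and $V^n$. They are $\F_{t+m}$-measurable, and $\rho'_{n,t}\leq\rho_{n,t}\leq\rho'_{n,t}+k_b\circ\theta^t$. Let $\eta_{n,t}=\rho'_{n,t}\wedge\epsilon n$. By the Borel--Cantelli lemma, almost surely, $\eta_{n,t}=\rho'_{n,t}$ for all $t$ once $n$ is large.

\paragraph{The exponential bound.}
The function $(e^v-1-v)/v^2$ is increasing. Hence $e^v\leq1+v+v^2e^w/w^2$ for $v\leq w$ and $w>0$. We take $s=\log n/(\epsilon n)$, $v=s\eta_{n,t}$ and $w=\log n$. With (\ref{cond}), this gives
$$\E\left[e^{s\eta_{n,t}}\vert\F_t\right]\leq\exp\Big(s\ell_t+\frac{\Gamma\circ\theta^t}{\epsilon^2n}\Big).$$
Let $\Sigma_{n,i}$ be the sum of $s\eta_{n,t}-s\ell_t-\Gamma\circ\theta^t/(\epsilon^2n)$ over the times $t\equiv i$ modulo $m$. Successive conditioning gives $\E\exp\Sigma_{n,i}\leq1$, so $\P(\Sigma_{n,i}>2\log n)\leq n^{-2}$. Almost surely, for large $n$, we then have
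$$\frac1n\sum_t\eta_{n,t}\leq\frac1n\sum_t\ell_t+\frac1{\epsilon n\log n}\sum_t\Gamma\circ\theta^t+2m\epsilon.$$
By the ergodic theorem, $\limsup_nn^{-1}\sum_t\rho_{n,t}\leq\E\ell+\E k_b+2m\epsilon$ a.s.

We insert this bound in (\ref{cut}), shifted by $-n$. The $2m$ boundary terms are a.s. $o(n)$, because $\log K$ is integrable and $\sum_nH(\epsilon'n)<\infty$ for all $\epsilon'>0$. Letting $b\to\infty$ and $\epsilon\to0$ proves (\ref{goal}).

Finally, if {\bf L2} holds for a constant $x_0$, it holds for every $x\in E$, since
$$d(f_1^m(x),x)\leq\left(1+R_m(x,x_0)\right)d(x,x_0)+d(f_1^m(x_0),x_0).\qquad\square$$

\subsection{Proof of Proposition \ref{sharp}}
Let $E=\{0\}\cup\{e^j:j\in\Z\}$. Let $\xi_{t,j}$, for $t\in\Z$ and $j\geq1$, be independent Bernoulli variables with parameters $p_j\leq1/(16j)$. We use the natural filtration of $\zeta_t=(\xi_{t,j})_{j\geq1}$. If $x=e^{-j}$ and $\xi_{t,j}=1$, we say that $x$ jumps and we set $f_t(x)=e^j$. In all other cases, $f_t(x)=x/e$.

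Let $x\neq y$, so that $\vert x-y\vert\geq(x\vee y)/2$. If neither point jumps, $R_1(x,y)=1/e$. Otherwise $R_1(x,y)\leq2e^{2j}\leq e^{3j}$, where $j$ is the largest index of a jumping point. With $\delta=1/e$, we get
$$\ell_{1,\delta}\leq-1+2\sup_j(3j+1)p_j\leq-1/2.$$
So {\bf L1-L2} hold with $\varphi=1$, and the stationary solution is $X_t=0$.

\begin{enumerate}
\item Take $p_j=1/(16j)$. The variable $x_n=f_1^n(1)$ has the same law as $f_{-n+1}^0(1)$. If $x_n<1$, then $x_n=e^{-j}$ for some $j\leq n$. With conditional probability $p_j$, it is followed by the $j$ values $e^j,\ldots,e$. These runs are disjoint, so
$$\sum_{n\leq2N}\P(x_n>1)\geq\sum_{n\leq N}\sum_{j\geq1}\P(x_n=e^{-j})\,jp_j=\frac1{16}\sum_{n\leq N}\P(x_n<1).$$
If $x_n$ tended to $0$ in probability, the left-hand side would be $o(N)$ and the right-hand side would be equivalent to $N/16$.

\item Take $p_j=\eta h(3j)$, with $\eta\in(0,1/2]$ so small that $jp_j\leq1/16$. This is possible since $uh(u)\leq\int h$. The event $\{R_1(x,y)>e^u\}$, $u\geq 0$, requires a jump with $3j>u$. So $H\leq h$ for $K=1$, and {\bf L3} holds. Moreover, $\sum p_j<\infty$ and $\sum jp_j=\infty$.

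The path started from $1$ at time $-n$ makes its first jump from $e^{-J_n}$, where $J_n=\inf\{j\geq1:\xi_{-n+j+1,j}=1\}$. The $J_n$'s are i.i.d., and $\P(J_n=j)\geq p_j\prod_i(1-p_i)$. If $n/2\leq J_n<n$, then $f_{-n+1}^0(1)=e^{2J_n-n+1}>1$. Since
$$\sum_n\P(n/2\leq J_n<n)=\sum_jj\,\P(J_1=j)=\infty,$$
this happens infinitely often a.s. By Theorem \ref{main}, the sequence tends to $0$ in probability. It therefore diverges a.s. $\square$
\end{enumerate}

\subsection{Proofs of Corollary \ref{random} and Proposition \ref{moments}}
For the corollary, Jensen's inequality gives $\ell_{m,\delta}\leq p^{-1}\log(\delta^p+\kappa^p)$. Letting $\delta\to0$, we get $\chi_c\leq m^{-1}\E\log\kappa$. With $K=1\vee L$, Markov's inequality gives $H(u)\leq e^{-pu}$, hence {\bf L4}. Assumption {\bf L2} follows from the third note after Theorem \ref{main}.

For the proposition, we divide by the product of the coefficients before taking expectations, as in \citet{RS}. Write $n=jm+i$ with $0\leq i<m$, and let $U,V\in\V_{t-n}$. Put $D=d(f_{t-n+1}^t(U),f_{t-n+1}^t(V))$ and $\Pi=\kappa_{t-m}\cdots\kappa_{t-jm}$. We condition successively on $\F_{t-m},\ldots,\F_{t-jm}$, and then use the one-step bound $i$ times. This gives $\Vert D/\Pi\Vert_p\leq L^i\Vert d(U,V)\Vert_p$. By H\"older's inequality,
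$$\Vert D\Vert_s\leq CL^i\varrho^j\Vert d(U,V)\Vert_p.$$
We apply this bound to $(U,V)=(x_0,f_{t-n}(x_0))$ and to $(U,V)=(x_0,x)$. Since $\Vert\cdot\Vert_s^{s\wedge1}$ is subadditive, the almost sure convergence and the two moment bounds follow by summing geometric series. The limit solves (\ref{model}), because $\E[1\wedge d(f_t(U),f_t(V))]\leq\E[1\wedge Ld(U,V)]$ for $U,V\in\V_{t-1}$.

Now let $r<\infty$ and $s'>s$. Choose bounded and positive i.i.d. variables $\kappa_t$ with $\E\kappa_0^r=\varrho^r$ and $\E\kappa_0^{rs'/s}>1$. Set $Z_t=\kappa_t$, $\varepsilon_t=(\kappa_t/\varrho)^{r/p}$ and $f_t(x)=1+Z_{t-1}\varepsilon_tx$. Since $\E\varepsilon_0^p=1$, the assumptions hold with $m=1$. For all $n$, we have $X_0\geq\varepsilon_0\kappa_{-n}\prod_{t=-n+1}^{-1}\kappa_t\varepsilon_t$. Since $1+r/p=r/s$, we also have $\E(\kappa_0\varepsilon_0)^{s'}\geq\E\kappa_0^{rs'/s}>1$. Thus $\E X_0^{s'}=\infty$. $\square$

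\subsection{The constant $c_{k,q}$}\label{const}
Differentiating in $\pi$, one checks that
\begin{equation}\label{var}
T(v):=v+\psi\left(ke^{-v}\right)=\max_{0<\pi\leq1}\left\{\pi\log(k/\pi)+(1-\pi)v\right\},
\end{equation}
the maximum being attained at $\pi=1\wedge ke^{-v-1}$. So $T$ is continuous, non-decreasing and at least $\log k$. In (\ref{vj}), $v_j$ is then non-decreasing in $j$, and it is continuous and strictly decreasing in $c$.

For $c=\log k$, we have $v_q\geq v_1=0$. For $c=\psi(k)$, we have $v_1\leq0$ and $T(0)=c$, so $v_q\leq0$. Hence $c_{k,q}$ exists, is unique and belongs to $[\log k,\psi(k)]$. For $c=c_{k,q}$, we have $v_j\leq0$ for $j\leq q$, so $v_{j+1}\geq v_j+\psi(k)-c$. Summing over $j<q$ gives (\ref{cbounds}). We also note that
\begin{equation}\label{kec}
ke^{-c_{k,q}}\geq e^{\log k-\psi(k)}\geq e^{-1/e}\geq1-1/e.
\end{equation}

\subsection{Proof of Theorem \ref{higher}}
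We write $c=c_{k,q}$. By {\bf H2}, $\E[R_1^p(x,y)\vert\F_0]\leq kq\Vert B_0\Vert$. So {\bf L4} holds as in Corollary \ref{random}, and {\bf H1} gives {\bf L2} for every $m$, with a constant $\varphi$. For point 1, it remains to bound $\chi_c$.

Take two paths of (\ref{recur}) started from $E^q$-valued $\F_0$-measurable variables $U$ and $V$. Let $\Delta_t$ be the vector of the $p$th powers of the absolute differences of their coordinates at time $t$. Let $\bar\Delta_t$ be the vector obtained by stacking $\Delta_t,\ldots,\Delta_{t-q+1}$. Then $\vert\bar\Delta_n\vert=R_n^p\vert\bar\Delta_0\vert$, where $R_n=R_n(U,V)$.

\paragraph{The bound with $I$.}
Suppose that $I<\infty$. The law of $\zeta_t$ given $\G_{t-1}$ then has a jointly measurable density with respect to its law given $\F_{t-1}$. Let $h_t$ be the value of this density at $\zeta_t$. It is positive and $\G_t$-measurable, and $\E\log h_t=I$. A change of measure gives $\E[1/h_t\vert\G_{t-1}]\leq1$ and $\E[\Delta_t/h_t\vert\G_{t-1}]\preceq\E[\Delta_t\vert\F_{t-1}]$. Hence
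$$\E\left[\bar\Delta_t/h_t\vert\G_{t-1}\right]\preceq B_{t-1}\bar\Delta_{t-1}.$$
All the matrices $B_t$ are $\G_0$-measurable, so this bound can be iterated. We obtain
$$\E\Big[\frac{\delta^p+R_n^p}{h_1\cdots h_n}\,\Big\vert\,\G_0\Big]\leq\delta^p+kq\Vert P_n\Vert.$$
By Jensen's inequality and Lemma \ref{select}, $p\,\E\ell_{n,\delta}\leq nI+\E\log(\delta^p+kq\Vert P_n\Vert)$. Letting $\delta\to0$ and then $n\to\infty$ gives $p\chi_c\leq\gamma+I$.

\paragraph{The bound with $c$: reduction to a scalar recursion.}
Let $W_t$ be the largest ratio between a coordinate of $\Delta_t$ and the same coordinate of $\sum_iA_{i,t-1}\Delta_{t-i}$, with $0/0=0$. By {\bf H2}, $\E[W_t\vert\F_{t-1}]\leq k$. Fix $\eta\in(0,1)$ and put $W_t'=(1-\eta)W_t+\eta$, whose conditional mean is also at most $k$. Define
$$M_t=1\quad(t\leq0),\qquad M_t=W_t'\max_{1\leq i\leq q}M_{t-i}\quad(t\geq1).$$
Let $\mu_t=\Delta_t$ for $-q<t\leq0$, and $\mu_t=\sum_iA_{i,t-1}\mu_{t-i}$ for $t\geq1$. By induction, $\Delta_t\preceq(1-\eta)^{-t}M_t\mu_t$ for $t\geq 0$. Set $N_{t,j}=\max(M_t,\ldots,M_{t-j+1})$. Since $N_{n,q}\geq M_n\geq\eta^n$, we get
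\begin{equation}\label{scalar}
\delta^p\vee R_n^p\leq(1-\eta)^{-n}N_{n,q}\left(\delta^p\eta^{-n}\vee\Vert P_n\Vert\right).
\end{equation}
We prove below that
\begin{equation}\label{growth}
\E\log N_{n,q}\leq(n+1)c.
\end{equation}
Take logarithms in (\ref{scalar}) and use Lemma \ref{select}. Letting $\delta\to0$, $n\to\infty$ and $\eta\to0$, in this order, then gives $p\chi_c\leq\gamma+c$.

\paragraph{Proof of (\ref{growth}).}
For $u,x\geq0$, let $\Phi(u,x)=u\exp\psi(x/u)$, with $\Phi(0,x)=x$. Explicitly, $\Phi(u,x)=ue^{x/(eu)}$ if $x<eu$, and $\Phi(u,x)=x$ otherwise. The function $e^\psi$ is convex, so $\Phi$ is convex. It is also homogeneous of degree one and non-decreasing in each variable, and
$$\Phi(u,x)\geq x\vee(u+x/e).$$
Moreover, $\log\Phi(u,x)$ is concave in $x$, because $\psi$ is concave.

For $x\in\R_+^q$, define $u_0(x)=0$, $u_j(x)=e^{-c}\Phi(u_{j-1}(x),kx_j)$ and $G(x)=u_q(x)$. The function $G$ is convex, homogeneous and non-decreasing, and $G(x)\geq ke^{-c}x_q$. By (\ref{vj}), $u_j(1,\ldots,1)=e^{v_j}$, so $G(1,\ldots,1)=1$.

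We claim that, for $0<x_1\leq\cdots\leq x_q$ and $S\geq0$,
\begin{equation}\label{bellman}
\Psi(S):=G(S,S\vee x_1,\ldots,S\vee x_{q-1})\leq\Phi(u,S),\qquad\mbox{where } u=u_{q-1}(x).
\end{equation}
If $q=1$ or $S\geq x_{q-1}$, then $\Psi(S)=S\leq\Phi(u,S)$. Otherwise, note that $\Psi$ is convex, $\Psi(0)=u$ and $\Psi(x_{q-1})=x_{q-1}$. By (\ref{kec}), $u\geq ke^{-c}x_{q-1}\geq(1-1/e)x_{q-1}$. Therefore
$$\Psi(S)\leq u+S\left(1-u/x_{q-1}\right)\leq u+S/e\leq\Phi(u,S),$$
which proves (\ref{bellman}).

Let $N_t=(N_{t,1},\ldots,N_{t,q})$. With $x=N_{t-1}$ and $S=W_t'x_q$, we have $G(N_t)=\Psi(S)$. By (\ref{bellman}) and Jensen's inequality,
$$\E\left[\log G(N_t)\vert\F_{t-1}\right]\leq\log\Phi(u,kx_q)=c+\log G(N_{t-1}).$$
Since $G(N_0)=1$ and $N_{n,q}\leq e^cG(N_n)$, we obtain (\ref{growth}). This completes the proof of point 1.

\paragraph{Proof of point 2.}
For $1\leq l<q$, let $\pi_l$ be the maximizer in (\ref{var}) for $v=v_{q-l}$, and let $\pi_q=1$. Let $\varepsilon_t=(\upsilon_t,j_t)$ be i.i.d., where $\upsilon_t$ and $j_t$ are independent and uniform on $[0,1]$ and $\{1,\ldots,k\}$. The covariate $Z_t=(L_t,J_t)$ takes values in $\{1,\ldots,q\}\times\{1,\ldots,k\}$. We call $t$ a success if $\upsilon_t\leq\pi_{L_{t-1}}$, and we set
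$$Z_t=(1,j_t)\quad\mbox{at a success},\qquad Z_t=(L_{t-1}+1,J_{t-1})\quad\mbox{otherwise}.$$
When $\upsilon_t\leq\min_l\pi_l$, the value of $Z_t$ does not depend on $Z_{t-1}$. So this recursion has a stationary solution which is a function of $(\varepsilon_s)_{s\leq t}$. These covariates are predetermined.

Let $w_t=k/\pi_{L_{t-1}}$ at a success and $w_t=0$ otherwise. Let $\lambda=e^{\gamma_0}$, let $(\mathbf e_j)$ be the canonical basis of $\R^k$, and let $\mathbf u=(1,\ldots,1)'$. On $E=\R_+^k$, consider the model
$$X_t=\mathbf u+\left(\lambda^{L_{t-1}}w_t\right)^{1/p}X_{t-L_{t-1},J_{t-1}}\,\mathbf e_{j_t},$$
where $X_{s,j}$ is the $j$th coordinate of $X_s$. Assumption {\bf H1} is clear. Since $\E[w_t\mathbf e_{j_t}\vert\F_{t-1}]=\mathbf u$, Assumption {\bf H2} holds with $A_{i,t}=\1_{\{L_t=i\}}\lambda^i\mathbf u\,\mathbf e_{J_t}'$. The positive vector with blocks $\mathbf u,\lambda^{-1}\mathbf u,\ldots,\lambda^{1-q}\mathbf u$ is an eigenvector of every $B_t$, with eigenvalue $\lambda$. Hence $\gamma=\gamma_0$.

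Set $V(l)=v_{q-l+1}$, so that $V(1)=0$. By (\ref{vj}) and (\ref{var}),
$$c+V(L_{t-1})=\pi_{L_{t-1}}\log\left(k/\pi_{L_{t-1}}\right)+\E\left[V(L_t)\vert\F_{t-1}\right].$$
Taking expectations, we get $\E\log(1\vee w_t)=c$.

Suppose that there is a solution which is jointly stationary with the input. The process $\xi_t=\lambda^{L_t}X^p_{t+1-L_t,J_t}$ is then positive and stationary. At a success, $\xi_t=\lambda(1+(w_t\xi_{t-1})^{1/p})^p>\lambda w_t\xi_{t-1}$. Otherwise, $\xi_t=\lambda\xi_{t-1}$. So
$$\log\xi_t-\log\xi_{t-1}\geq\gamma_0+\log(1\vee w_t),$$
and the inequality is strict with positive probability. Lemma \ref{cob} gives $0>\gamma_0+c$, which contradicts $\gamma_0\geq-c$. $\square$

\end{document}
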